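\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\def\R{{\mathbb R}}
\def\Rd{{\mathbb R}^d}
\def\bw{{\mathbf w}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}
\title[Blow-up for the KSB equation]{Finite-Time Blow-up for the Kuramoto--Sivashinsky--Burgers Equation in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The connection between Brownian-time processes and fourth order PDEs was developed with the Kuramoto--Sivashinsky equation in view. It has recently led to a global existence theorem for the scalar Kuramoto--Sivashinsky--Burgers equation in dimensions $d\le15$. We prove that global existence fails in every dimension $d\ge90$: there are real, smooth, compactly supported initial functions whose solutions become unbounded in finite time, although their energy stays bounded. No force and no boundary are involved, and the same happens on the torus. We first construct a homogeneous steady state with an isolated singularity which is stable in the energy norm. We then show that such a state is incompatible with global regularity. This second step needs no control of the solution in any subcritical norm.
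\end{abstract}
\maketitle

\section{Introduction and statements of results}
Let $\alpha,\beta\in\R$, write the points of $\Rd$ as $X=(x,y)\in\R\times\R^{d-1}$, and consider real solutions of
\begin{equation}\label{KSB}
\begin{cases}
\partial_tu+\Delta^2u+\alpha\Delta u+\beta u+u\,\partial_xu=0;& t>0,\ X\in\Rd,\\
u(0,X)=u_0(X);& X\in\Rd.
\end{cases}
\end{equation}
We call \eqref{KSB} the Kuramoto--Sivashinsky--Burgers (KSB) equation. After a rotation and a change of units, the case $(\alpha,\beta)=(4,0)$ is the equation
\begin{equation}\label{Allouba}
\partial_tu=-\frac18(\Delta^2+4\Delta)u-\frac12\sum_{j=1}^d\partial_j(u^2)
\end{equation}
of \cite{A26}. The case $\alpha=\beta=0$ is the Burgers equation with hyperviscosity.

By a smooth solution we mean one that is $C^1$ in time with values in every Sobolev space $H^m$. We use the standard local theory. Each $u_0\in\bigcap_mH^m$ has a unique maximal smooth solution on an interval $[0,T_*)$, which depends continuously on $u_0$ on compact subintervals. If $T_*<\infty$, then $\|u(t)\|_{L^\infty}\to\infty$ as $t\uparrow T_*$. The nonlinearity does not contribute to the energy balance, so $\|u(t)\|_{L^2}\le e^{Ct}\|u_0\|_{L^2}$ in every dimension. The scaling $\lambda^3u(\lambda^4t,\lambda X)$ makes this bound critical when $d=6$.

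Allouba and Zheng \cite{AZ} found that Markov processes run with a Brownian clock solve fourth order PDEs. Allouba \cite{A02} proved a Feynman--Kac formula for these processes and pointed to equations of Kuramoto--Sivashinsky type as a goal. He treated the linearized equation in \cite{A03}. With the resulting kernel he solved the nonlinear KSB equation locally in time in $L^r$, for $r\ge2$ and $d<3r$ \cite{A23}. Most recently he proved global existence for \eqref{Allouba}, for all bounded data, when $d\le15$ \cite{A26}. That theorem goes far beyond the energy-critical dimension, and it raises the question of whether the dimension matters at all. With ordinary viscosity it does not, because of the maximum principle.

Earlier global results for equations of this kind are in \cite{GMP}. Blow-up is known for related models with special boundary conditions \cite{GMP,LT}, and gradient blow-up is known for the Burgers equation with viscosity in the transverse variable only \cite{CGM}. To our knowledge, no smooth solution of \eqref{KSB} with real, finite energy or periodic data was known to blow up, in any dimension. Our main theorem shows that such solutions exist.

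\begin{thm}\label{main}
Let $d\ge90$. There is a compact subset $\cK$ of a finite dimensional subspace of $C_c^\infty(\Rd;\R)$ with the following property. For all $\alpha,\beta\in\R$ and all sufficiently small $h>0$, there is $\psi\in\cK$ such that the solution of \eqref{KSB} with
\[
u_0(X)=h^{-3}\psi(X/h)
\]
satisfies $T_*\le h^4$, and hence $\|u(t)\|_{L^\infty}\to\infty$ as $t\uparrow T_*$.
\end{thm}

\begin{rem}
As $h\to0$, these initial functions tend to zero in $L^r$ for $r<d/3$ and in $H^s$ for $s<d/2-3$. So for $d\ge90$ and $d>3r$, smallness in $L^r$ guarantees no interval of smooth existence, in contrast with the range $d<3r$ of \cite{A23}. The dimensions $16\le d\le89$ remain open, and we do not expect $90$ to be optimal. We do not determine the blow-up rate. We also make no claim about the Hamilton--Jacobi form of the Kuramoto--Sivashinsky equation, which is a different PDE when $d\ge2$.
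\end{rem}

The next theorem treats periodic solutions. It includes \eqref{Allouba} on a cubic torus of any size.

\begin{thm}\label{torus}
Let $d\ge90$, and let $\Gamma\subset\Rd$ be a lattice containing a nonzero vector of the $x$-axis. Then Theorem \ref{main} holds on $\Rd/\Gamma$, with $u_0$ replaced by its $\Gamma$-periodization.
\end{thm}

Both theorems come from a singular steady state. Throughout the paper,
\begin{equation}\label{np}
n=89,\qquad p=24(n-6)(n-8)=161352.
\end{equation}

\begin{thm}\label{steady}
There is a nonzero real function $U\in C^\infty((\R\times\R^{n})\setminus\{0\})$, homogeneous of degree $-3$, odd in $x$ and radial in $y$, such that
\begin{equation}\label{U}
\Delta^2U+U\partial_xU=0\qquad\text{and}\qquad\partial_xU\ge-32p\,|y|^{-4}.
\end{equation}
\end{thm}

\begin{rem}
The function $-px|y|^{-4}$ also satisfies \eqref{U}, but it grows in $x$ and is singular along the whole $x$-axis. We desingularize it inside a thin cone around that axis. The value $n=89$ is small enough for the linearization at this explicit solution to oscillate, and large enough for the nonlinear ODE inside the cone to be controlled by a logistic map. The proof is not computer assisted.
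\end{rem}

Here is how Theorem \ref{steady} leads to blow-up. By Rellich's inequality, $U$ is stable in the energy norm, even under perturbations that are very large pointwise. In similarity variables it has only finitely many directions that fail to decay. If all smooth solutions were global, Brouwer's theorem would let us tune a smooth approximation of $U$ so that the rescalings of its solution about one space-time point converge to $U$. This is impossible at a regular point.

Several ideas are borrowed. Blow-up near a singular steady state, with the unstable modes removed topologically, goes back to Herrero and Vel\'azquez \cite{HV}; see also \cite{BK}. Unlike \cite{HV}, we construct no inner profile and have no comparison principle. Energy stability of singular steady states through a Hardy type inequality appears in \cite{KP}. Weights that depend only on $y$, and so preserve the Burgers cancellation, are used in \cite{A26} to prove regularity. The reduction to solutions linear in $x$ is central in \cite{CGM}. Lemma \ref{step} is a compactness argument in the spirit of \cite{Lin}. For the ODE we use the comparison of delayed feedback with an interval map \cite{MN}, Shilnikov's boundary value problem \cite{Sh}, and matching through oscillation about a singular solution, as in \cite{BQ,CRS}.

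\section{Proofs of results}

\subsection{Technical lemmas for the steady state}
In this subsection $y\in\R^n$. For $x>0$ and $y\neq0$ we put
\begin{equation}\label{ansatz}
U=-p\,x|y|^{-4}v(s),\quad s=\log\frac{|y|}x,\qquad\text{so that}\qquad\partial_xU=-p|y|^{-4}(v-v').
\end{equation}
Let $D=d/ds$ and
\[
M_m^\nu=(D-m)(D+n-2-m)+\nu e^{2s}D(D-1).
\]
Then $\Delta(x|y|^{-m}v)=x|y|^{-m-2}M_m^1v$. So the equation in \eqref{U} is the case $\nu=1$ of
\begin{equation}
M_6^\nu M_4^\nu v=-\frac p2(D-2)v^2.\tag{$E_\nu$}
\end{equation}
The constant $1$ solves $(E_\nu)$ for every $\nu$. If $v$ solves $(E_\nu)$ with $\nu=e^{-2L}$, then $v(\cdot+L)$ solves $(E_1)$. We first study the autonomous equation $(E_0)$, whose left side is $P(D)v$ with
\[
P(\mu)=(\mu-4)(\mu-6)(\mu+81)(\mu+83).
\]
We also need the polynomials
\begin{align*}
P_1(\mu)&=P(\mu)+\tfrac{27}{40}p(\mu-2),\\
\chi(\mu)&=P(\mu)+p(\mu-2)=\mu^4+154\mu^3+5107\mu^2+98058\mu-161352.
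\end{align*}
In terms of $w=v-1$, equation $(E_0)$ reads
\begin{equation}\label{weq}
\chi(D)w=-\frac p2(D-2)w^2.
\end{equation}
We write $\bw=(w,w',w'',w''')$.

\begin{lem}\label{roots}
\begin{enumerate}
\item[(a)] $P_1$ has a root $\mu_0\in(1,2)$ and three negative roots $-c_1,-c_2,-c_3$.
\item[(b)] The roots of $\chi$ are $\mu_+\in(1,2)$, $\mu_-<-83$, and $-\sigma\pm i\omega$, where $0<\sigma<83$ and $\omega>0$.
\item[(c)] $|\chi(i\tau)|\ge\frac p2|i\tau-2|$ for all real $\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $\frac{27}{40}p=108912.6$, $P(1)=103320$ and $P(-22)=2620072$. So the signs of $P_1$ at $-\infty,-81,-22,0,1,2$ are $+,-,+,-,-,+$.

(b) By Descartes' rule, $\chi$ has exactly one positive root, counted with multiplicity, and $\chi(1)<0<\chi(2)$. For $r\ge0$,
\[
\frac{\chi(-r)}{r+2}=\Big(r+8+\frac8{r+2}\Big)(r-81)(r-83)-p.
\]
On $[0,83]$ the product on the right is at most $(r+12)(82-r)^2\le\frac4{27}94^3<p$. On $(83,\infty)$ it has positive derivative. Since $\chi(-120)=2860488>0$, there is exactly one negative root $\mu_-$. It is simple and lies in $(-120,-83)$. The other two roots are not real, and $2\sigma=154+\mu_++\mu_-\in(35,73)$.

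(c) With $r=\tau^2$,
\[
|\chi(i\tau)|^2-\frac{p^2}4(r+4)=r\,\big(r^3+13502\,r^2-4443119\,r+4754803716\big).
\]
The last three terms in the bracket form a quadratic with negative discriminant.
\end{proof}

Next we construct the solutions for which $U$ is smooth on the positive $x$-axis.

\begin{lem}\label{axis}
For $(v_2,v_3,\nu)$ in any bounded set, $(E_\nu)$ has a solution $v=\sum_{j\ge2}v_je^{2js}$. The series converges uniformly on a common half-line $s\le\bar s$ and is analytic in $(v_2,v_3,\nu)$.
\end{lem}

\begin{proof}
With $v_0=v_1=0$, the equation is equivalent to
\[
P(2j)v_j+\nu Q_1(j)v_{j-1}+\nu^2Q_2(j)v_{j-2}=-p(j-1)\sum_{i}v_iv_{j-i},
\]
where
\begin{align*}
Q_1(j)&=2(2j-2)(2j-3)(2j-6)(2j+81),\\
Q_2(j)&=(2j-2)(2j-3)(2j-4)(2j-5).
\end{align*}
This holds trivially for $j=2,3$. For $j\ge4$ we have $P(2j)\ge cj^4$, so division by $P(2j)$ gives a fixed point equation for $(v_j)_{j\ge4}$ with bounded coefficients. For small $\delta$ it is a contraction on the ball $\sum_{j\ge4}|v_j|\delta^j\le\delta$, uniformly for bounded complex parameters.
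\end{proof}

Let $v_{B,\nu}$ be the maximal solution with $v_2=-1$ and $v_3=B$. Let $v_B=v_{B,0}$, and define $\bw_{B,\nu}$ and $\bw_B$ accordingly.

To follow the solutions of $(E_0)$ we change variables. Write $P(\mu)=(\mu-2)P_*(\mu)+P(2)$ and set
\[
\eta=\frac{2P_*(D)v+pv^2}{P(2)}.
\]
Then $(E_0)$ gives
\begin{equation}\label{eta}
\eta'=2(\eta-v),\qquad P(D)\eta=pv^2.
\end{equation}
We factor the last equation in two ways. First, $k=\frac1{24}(D-4)(D-6)\eta$ satisfies
\begin{equation}\label{k}
v'=8v+4\eta-12k,\qquad\Big(1+\frac D{81}\Big)\Big(1+\frac D{83}\Big)k=v^2.
\end{equation}
Second, \eqref{eta} gives $P_1(D)\eta=P_1(0)\Phi(v)$, where
\[
\Phi(v)=\frac{v(27-20v)}7,\qquad\max\Phi=\frac{729}{560}<\frac43,\qquad\Phi>0\ \text{ on }(0,\tfrac43].
\]
Define $g_3=\eta-\eta'/\mu_0$, $g_2=g_3+g_3'/c_3$ and $g_1=g_2+g_2'/c_2$. Let $g_0=\Phi(v)$ and $\theta=\mu_0/2\in(\frac12,1)$. Then
\begin{equation}\label{g}
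\begin{gathered}
g_i'=c_i(g_{i-1}-g_i)\quad(i=1,2,3),\\
\eta'=\mu_0(\eta-g_3),\qquad v=\theta g_3+(1-\theta)\eta.
\end{gathered}
\end{equation}
The variables $(\eta,g_1,g_2,g_3)$ are polynomials in $\bw$, and conversely. They all equal $1$ when $\bw=0$.

Consider a solution that starts with $0<\eta<\frac43$. We say that it \emph{exits low} or \emph{exits high} if $\eta$ first leaves $(0,\frac43)$ through $0$ or $\frac43$, respectively, and $\eta'\ne0$ at that time. Each type of exit persists under small changes of the initial state. We say that the solution is \emph{trapped} if it exists, with $0<\eta<\frac43$, for all later $s$.

\begin{lem}\label{box}
Suppose that $\eta,g_1,g_2,g_3\in(0,\frac43)$ at $s=0$. Then the solution exits low, exits high, or is trapped, and $v>0$ until it exits. If it is trapped, then $\bw(s)\to0$ as $s\to\infty$. Moreover, among trapped solutions, $\sup_{s\ge0}|\bw(s)|\to0$ as $\bw(0)\to0$.
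\end{lem}

\begin{proof}
Since $\theta\Phi'(0)>1$, we can choose $m>0$ so small that $g_i(0)>m$ for $i=1,2,3$ and $\Phi>m$ on $[\theta m,\frac43]$. By \eqref{g}, as long as $0\le\eta\le\frac43$, the $g_i$ stay in $(m,\frac43)$ and $v$ stays in $(\theta m,\frac43)$. So the solution stays bounded, and $\eta'=2(\eta-v)\ne0$ when $\eta\in\{0,\frac43\}$.

Suppose that the solution is trapped. Then $|w|\le a<1$, with $a$ depending only on $m$, and each derivative of $w$ is bounded by an absolute constant. Let $\vartheta$ be a cutoff equal to $1$ on $[1,T]$ and supported in $[0,T+1]$, with derivatives bounded independently of $T$. By \eqref{weq},
\[
\chi(D)(\vartheta w)+\frac p2(D-2)(\vartheta w^2)
\]
is supported in $[0,1]\cup[T,T+1]$, and by Gronwall's inequality it is bounded by $C(|\bw(0)|+|\bw(T)|)$. Plancherel's theorem and Lemma \ref{roots}(c) give
\[
\|\vartheta w\|_{L^2}\le a\|\vartheta w\|_{L^2}+C(|\bw(0)|+|\bw(T)|).
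\]
Hence $w\in L^2(0,\infty)$, and $\bw(s)\to0$ by interpolation. Letting $T\to\infty$, we get $\|w\|_{L^2(0,\infty)}\le C_m|\bw(0)|$. One $m$ serves for all small $\bw(0)$, so interpolation also gives the last assertion.
\end{proof}

Along the solutions of Lemma \ref{axis} with $\nu=0$ we have, as $s\to-\infty$,
\begin{equation}\label{etaexp}
\eta=-v_2e^{4s}-\tfrac12v_3e^{6s}+O(e^{8s}).
\end{equation}
In particular, $v_B$ starts with $v<0<\eta<\frac43$.

\begin{lem}\label{tri}
Each $v_B$ exits low, exits high, or is trapped. It exits high for $B=0$ and low for large $B$. If it is trapped, then $\bw_B(s)\to0$ and $\sup(v_B-v_B')<31$. In that case $v_B$ has exactly one zero $s_0$, it is positive on $(s_0,\infty)$, and $v_B'(s_0)<6$.
\end{lem}

\begin{proof}
Write $v=v_B$, and let $(-\infty,s_*)$ be the maximal interval on which $v$ exists and $0<\eta<\frac43$. Put $K_cf(s)=\int_0^\infty ce^{-cr}f(s-r)\,dr$. All our variables vanish at $-\infty$, so
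\[
k=K_{81}K_{83}v^2>0,\qquad g_i=K_{c_i}g_{i-1}.
\]
In particular $g_i\le\max\Phi$, and $v<\frac43$ on $(-\infty,s_*)$.

Suppose first that $v<0$ on $(-\infty,s_*)$. Then $\eta'=2\eta+2|v|$, so $s_*<\infty$ and $\int_{-\infty}^{s_*}|v|\le\frac23$. It follows that $k(s)\le C\sup_{r\le s}|v(r)|$. By \eqref{k} and Gronwall's inequality, $v$ stays bounded, and then so do the $g_i$. Thus $v$ exits high.

Otherwise, let $s_0<s_*$ be the first zero of $v$, and put $q=4\eta(s_0)<\frac{16}3$. On $(-\infty,s_0]$ the function $\eta$ increases, so $v'\le q$ by \eqref{k}, and $|v(s_0-r)|\le qr$. Therefore, at $s_0$,
\[
12k\le\frac{72q^2}{81^2}<\frac q{10},\qquad12k'\le12\cdot81\,K_{83}v^2\le\frac{24q^2}{83}<2q.
\]
Using \eqref{eta} and \eqref{k}, we find that at $s_0$
\[
\tfrac9{10}q<v'\le q,\qquad\eta'=\tfrac q2,\qquad v''=8v'+2q-12k'>0,\qquad\eta''=q-2v'<0.
\]
Since $\theta g_3=v-(1-\theta)\eta$, both $g_3'$ and $g_3''$ are positive at $s_0$, and hence so is $g_2'$. Also $g_1,g_2,g_3<0=g_0$ at $s_0$, so $g_1'(s_0)>0$.

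Let $I=(s_0,s')$ be the maximal interval in $(s_0,s_*)$ on which $v>0$. We claim that, for $i=1,2,3$,
\begin{equation}\label{claim}
g_i'>0\quad\text{at each point of $I$ where }g_i\le0.
\end{equation}
For $i=1$ this holds because $g_0>0$ on $I$. If it holds for $i$, then $\{g_i\le0\}$ is an initial subinterval of $I$. On that subinterval, $g_{i+1}''+c_{i+1}g_{i+1}'=c_{i+1}g_i'>0$, so $g_{i+1}'$ stays positive. On the rest of $I$ we have $g_i>0$, and the claim for $i+1$ follows from \eqref{g}. This proves \eqref{claim}.

As long as $g_3\le0$ in $I$, we have $\eta'\ge\mu_0\eta$ and $v'>0$. So if $g_3$ has no zero in $I$, then $s'=s_*$ and $v$ exits high. If $g_3$ has a zero in $I$, then by \eqref{claim} and \eqref{g} the functions $g_1,g_2,g_3$ become positive in this order. Lemma \ref{box} applies just after that zero. This proves the trichotomy, and all the assertions on trapped solutions except the bound on $v-v'$.

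By \eqref{eta} and \eqref{k}, $(\eta+v)'=6(\eta+v)-12k$, so $e^{-6s}(\eta+v)$ is strictly decreasing. For $B=0$ its limit at $-\infty$ is zero. Then $v<-\eta<0$, and $v$ exits high. For a trapped solution $\eta+v\to2$, so $v>-\eta$ everywhere. Thus $|v|<\frac43$ and
\[
v-v'=-7v-4\eta+12k\le\tfrac{28}3+\tfrac{64}3<31.
\]
Finally, a translate of $v_B$ has $(v_2,v_3)=(-B^{-2/3},1)$. By \eqref{etaexp}, for large $B$ the function $\eta$ becomes negative while it is still small. So $v_B$ exits low.
\end{proof}

Write \eqref{weq} as $\bw'=A\bw+N(\bw)$, with $N$ quadratic. Let $e_+$ and $e_c$ be the eigenvectors $(1,\mu,\mu^2,\mu^3)$ of $A$ for $\mu=\mu_+$ and $\mu=-\sigma+i\omega$. Decompose $\bw=\pi\bw+(\pi_+\bw)e_+$, where $\pi$ projects onto the stable subspace. The local stable manifold of $0$ is an analytic graph $\pi_+\bw=\mathfrak h(\pi\bw)$. We put
\[
\Psi(\bw)=\pi_+\bw-\mathfrak h(\pi\bw).
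\]
We shall twice use Levinson's theorem \cite[Ch.~3, \S8]{CL}. It says that if $A$ has distinct eigenvalues and $A(s)-A$ is integrable near $+\infty$ (or $-\infty$), then for each eigenpair $(\mu,e)$ of $A$ the system $\bw'=A(s)\bw$ has a solution $e^{\mu s}(e+o(1))$ at that end.

\begin{lem}\label{hetero}
There is $B_*$ such that $v_{B_*}$ is trapped and
\begin{enumerate}
\item[(a)] for every large $s_1$, the function $B\mapsto\Psi(\bw_B(s_1))$ changes sign at $B_*$;
\item[(b)] $\bw_{B_*}(s)=\Re\big(c_*e^{(-\sigma+i\omega)s}e_c\big)+o(e^{-\sigma s})$ as $s\to\infty$, with $c_*\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Consider a small neighborhood $\{|\pi\bw|<\delta,\ |\Psi|<\delta\}$ of $0$. By Lemma \ref{box}, a solution starting there is trapped if and only if $\Psi=0$, and otherwise it exits low or high. The type of exit is locally constant. So it is constant on each of the connected halves $\{\Psi>0\}$ and $\{\Psi<0\}$.

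Fix $B_1>0$ for which $v_{B_1}$ exits low. Let $Z\subset(0,B_1)$ be the compact set of trapped parameters. Near any of its points, $Z$ is the zero set of the analytic function $\Psi(\bw_B(s_1))$, for any large $s_1$. So each point of $Z$ is isolated or interior. The interior of $Z$ is then open and closed in $[0,B_1]$, hence empty, and $Z$ is finite. Since $0$ and $B_1$ give different exits, some $B_*\in Z$ has different exits on its two sides. By the first paragraph, $\Psi(\bw_B(s_1))$ changes sign there.

(b) The function $\bw=\bw_{B_*}$ decays exponentially, so it solves a linear system to which Levinson's theorem applies. This gives the expansion. If $c_*=0$, it also gives $\bw\sim Ce^{\mu_-s}(1,\mu_-,\mu_-^2,\mu_-^3)$ with $C\ne0$. Assume that this is the case.

Put $f=v^2-1=(1+v)w$, so that $P(D)w=\frac p2(2-D)f$. Since $\mu_-<-83$, we may invert $\mu-D$ for $\mu=4,6,-81$ by the positive operators $I_\mu F(s)=\int_s^\infty e^{\mu(s-r)}F(r)\,dr$. This yields
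\[
(D+83)w=-\frac p2\,I_4I_6\big(f+83\,I_{-81}f\big).
\]
On $[s_0,\infty)$ the functions $f$ and $w$ have the same sign. Hence $e^{83s}|w|$ decreases on every half-line in $[s_0,\infty)$ on which $w\ne0$. As $w\neq0$ for large $s$, it follows that $w$ has no zero in $[s_0,\infty)$. But $w(s_0)=-1$, so $v'(s_0)\ge83$. This contradicts Lemma \ref{tri}.
\end{proof}

We now turn to $(E_1)$ and to the hyperplane $x=0$. Put $\xi=e^{-s}=x/|y|$ and $\gamma(\xi)=\xi w$. Then $U=-p|y|^{-3}(\xi+\gamma)$ and $v-v'=1+d\gamma/d\xi$. We have $\Delta(|y|^{-m}\gamma)=|y|^{-m-2}\cL_m\gamma$, where
\[
\cL_m=(1+\xi^2)\partial_\xi^2-(n-3-2m)\,\xi\partial_\xi-m(n-2-m).
\]
So $(E_1)$ becomes
\begin{equation}\label{gamma}
\cL_5\cL_3\gamma=p\,\partial_\xi\big(\xi\gamma+\tfrac12\gamma^2\big).
\end{equation}
This equation is regular on $\R$ and invariant under $\gamma(\xi)\mapsto-\gamma(-\xi)$. Hence a solution with $\gamma(0)=\gamma''(0)=0$ is odd. If $\bw$ is small at $s=0$, that is at $\xi=1$, then $\gamma$ extends to $[0,1]$. This defines a smooth map
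\[
\cB:\ \bw|_{s=0}\longmapsto(\gamma(0),\gamma''(0))
\]
near $0\in\R^4$, with $\cB(0)=0$.

The linearization of $(E_1)$ at $v=1$ has the form $\bw'=A(s)\bw$, with $A(s)=A+O(e^{2s})$. By Levinson's theorem it has a real fundamental matrix $Q(s)e^{sA}$, where $Q(s)\to I$ as $s\to-\infty$. Put $\ell=d\cB(0)\,Q(0)$.

\begin{lem}\label{equator}
We have $\ell e_+\ne0$, and $\ell$ has rank two on $F=\operatorname{span}(e_+,\Re e_c,\Im e_c)$.
\end{lem}

\begin{proof}
A vector $e$ lies in $\ker\ell$ exactly when $Q(s)e^{sA}e$ corresponds to an odd solution of
\begin{equation}\label{lingamma}
\cL_5\cL_3\gamma=p\,(\xi\gamma)'.
\end{equation}
In particular $\dim\ker\ell=2$.

Up to a factor, $e_+$ gives the only solution for which $\bw\to0$ as $s\to-\infty$. It is therefore the Frobenius solution $\gamma=\xi^{1-\mu_+}\Sigma(\xi^{-2})$, where $\Sigma$ is holomorphic in the unit disc. Suppose that its continuation along the real line is odd. Continue it from $2$ to $-2$ along the upper semicircle, and return along the real axis. This multiplies $\gamma$ by $e^{-i\pi\mu_+}$, which differs from $1$ because $1<\mu_+<2$.

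The only singular point of \eqref{lingamma} inside this loop is $\xi=i$. It is a regular singular point, and
\[
\cL_m(\xi-i)^a=ia(2a+1+2m-n)(\xi-i)^{a-1}+O((\xi-i)^a).
\]
So its exponents are $0$, $1$, $\frac{n-9}2=40$ and $\frac{n-7}2=41$. They are integers, so $1$ is the only eigenvalue of the monodromy. This contradiction shows that $\ell e_+\ne0$.

For the second assertion it suffices to show that $\ker\ell\not\subset F$. With $f=\cL_3\gamma$, equation \eqref{lingamma} is the system
\begin{align*}
(1+\xi^2)\gamma''&=(n-9)\xi\gamma'+3(n-5)\gamma+f,\\
(1+\xi^2)f''&=(n-13)\xi f'+5(n-7)f+p(\gamma+\xi\gamma').
\end{align*}
Take the odd solution with $\gamma'(0)=f'(0)=1$. All the coefficients are nonnegative for $\xi\ge0$, so $\gamma'\ge1$ and $w=\gamma/\xi\ge1$ for $\xi>0$. On the other hand, for $e\in F$ the corresponding $w$ either tends to $0$ or changes sign as $s\to-\infty$.
\end{proof}

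\subsection{Technical lemmas for the flow}
Now let $d\ge90$ and write $y=(y',y'')\in\R^n\times\R^{d-90}$. Let $U$ be any function with the properties in Theorem \ref{steady}, regarded as a function of $(x,y')$ on $\Rd$. Put
\[
\phi(y)=(1+|y|^2)^{-d/2},\qquad H=L^2(\phi\,dX),\qquad V=\{w:\phi^{1/2}w\in H^2(\Rd)\}.
\]
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and product of $H$, and $\|\cdot\|_*$ and $\langle\cdot,\cdot\rangle_*$ for those of $L^2(\phi^2dX)$. By homogeneity, $\int|\nabla^jU|^2dx\le C|y'|^{-5-2j}$. So $U$ and its derivatives up to order four lie in $H$, as does $U\partial_xU$, and the equation in \eqref{U} holds in distributions on $\Rd$.

Let $\cA w=\Delta^2w+\partial_x(Uw)$. Rellich's inequality in the variable $y'$ gives
\[
\frac{n^2(n-4)^2}{16}\int\frac{f^2}{|y'|^4}\le\int|\Delta_{y'}f|^2\le\int|\Delta f|^2,\qquad f\in H^2(\Rd).
\]
Together with Hardy's inequality, this shows that $\cA$ defines a bounded form on $V$. Let $f=\phi^{1/2}w$. Since $\phi$ does not depend on $x$,
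\[
\langle\cA w,w\rangle=\int|\Delta f|^2+\frac12\int\partial_xU\,f^2+O(\|f\|_{H^2}\|f\|_{H^1}).
\]
Now $16p=2581632<\frac34\cdot\frac{(89\cdot85)^2}{16}$. So \eqref{U}, interpolation, and the same computation with $\phi^2$ give
\begin{equation}\label{garding}
\langle\cA w,w\rangle\ge c\|w\|_V^2-C\|w\|^2,\qquad\langle\cA w,w\rangle_*\ge-C\|w\|_*^2.
\end{equation}
By the theory of coercive forms \cite{LM,Ou}, $-\cA$ generates an analytic semigroup $S(t)$ on $H$. The function $S(t)w$ is the unique solution in $L^2(0,1;V)$ of the linear equation with initial value $w$. Its norm in $C([0,1];H)\cap L^2(0,1;V)$ is at most $C\|w\|$, and
\begin{equation}\label{smooth}
\|S(t)w\|_V+\|\partial_tS(t)w\|\le C\|w\|,\qquad\tfrac14\le t\le1.
\end{equation}

For $0<\lambda\le1$ define
\[
R_\lambda w(X)=\lambda^3w(\lambda X),\qquad T_\lambda=R_\lambda S(1-\lambda^4).
\]
Since $R_\lambda U=U$, uniqueness gives $S(t)R_\lambda=R_\lambda S(\lambda^4t)$. Hence $T_\lambda T_{\lambda'}=T_{\lambda\lambda'}$. We also have
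\begin{equation}\label{rescale}
\|R_\lambda w\|^2=\lambda^6\int\frac{w^2\,dX}{(\lambda^2+|y|^2)^{d/2}}\le C\lambda^6\|w\|^2+\lambda^6\int_{|y|\le1}\frac{w^2\,dX}{(\lambda^2+|y|^2)^{d/2}}.
\end{equation}

\begin{lem}\label{split}
There are $\kappa\in(1,2)$, a constant $C_1$, and a projection $\Pi$ of finite rank on $H$ with the following property. For every $\lambda=2^{-m}$, $m\ge1$, the operator $\Theta=\lambda^{-\kappa}T_\lambda$ commutes with $\Pi$, is invertible on $\Pi H$, and satisfies
\[
\sum_{j\ge0}\big(\|\Theta^j(1-\Pi)\|+\|\Theta^{-j}\Pi\|\big)\le C_1.
\]
\end{lem}

\begin{proof}
Let $\Omega=\{|x|\le1,\ |y|\le1\}$ and $\lambda\le\frac12$. On $\{|x|\ge\frac12\}$ the coefficients of $\cA$ are bounded, with all their derivatives. Interior parabolic estimates, summed over unit intervals in $x$, give
\[
\sup_{|y|\le1}\int_{|x|\ge1}|S(t)w|^2dx\le C\|w\|^2,\qquad\tfrac12\le t\le1.
\]
Since $\int_{\R^{d-1}}(\lambda^2+|y|^2)^{-d/2}dy=C/\lambda$, we conclude from \eqref{rescale} that
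\begin{equation}\label{outside}
\big\|R_\lambda\big(1_{\Omega^c}S(1-\lambda^4)w\big)\big\|\le C\lambda^{5/2}\|w\|.
\end{equation}
The operator $1_\Omega S(1-\lambda^4)$ is compact by \eqref{smooth}. So $T_{1/2}^m$ is within $C2^{-5m/2}$ of a compact operator, and the essential spectral radius of $T_{1/2}$ is at most $2^{-5/2}$. Outside any larger disc, the spectrum consists of finitely many eigenvalues of finite multiplicity.

Choose $\kappa\in(1,2)$ so that the circle of radius $2^{-\kappa}$ misses the spectrum. Let $\Pi$ be the spectral projection for its exterior; it is real. For $m=1$ the $j$th term of the series is at most $Ca^j$, for some $a<1$. For general $m$ it is therefore at most $Ca^{mj}$.
\end{proof}

The next lemma compares one step of the nonlinear flow with $T_\lambda$. Its only smallness assumption on $u$ is in the supercritical norm of $H$.

\begin{lem}\label{step}
There is a constant $C_2$ such that for each $\lambda\in(0,\frac12]$ there is $\epsilon_0>0$ with the following property. Let $\tau=1-\lambda^4$ and $0<\epsilon\le\epsilon_0$. If $u$ is a smooth solution of \eqref{KSB} on $[0,\tau]$, and
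\[
\|u(0)-U\|\le\epsilon,\qquad|\alpha|+|\beta|\le\epsilon_0\epsilon,
\]
then
\[
\|R_\lambda u(\tau)-U-T_\lambda(u(0)-U)\|\le C_2\lambda^{5/2}\epsilon.
\]
\end{lem}

\begin{proof}
Fix $\lambda$. Take any sequence of smooth solutions $u_j$, with coefficients $\alpha_j,\beta_j$, such that $\|u_j(0)-U\|\le\epsilon_j\to0$ and $|\alpha_j|+|\beta_j|=o(\epsilon_j)$. Put
\[
w_j=(u_j-U)/\epsilon_j,\qquad l_j(t)=S(t)w_j(0),\qquad z_j=w_j-l_j.
\]
It suffices to prove that $\limsup\|R_\lambda z_j(\tau)\|\le C\lambda^3$, with $C$ independent of $\lambda$ and of the sequence. By \eqref{rescale}, this follows from
\begin{equation}\label{goal}
\limsup\|z_j(\tau)\|\le C\qquad\text{and}\qquad\|z_j(\tau)\|_*\to0.
\end{equation}

\emph{Step 1: energy.} We have
\[
\partial_tw_j+\cA w_j=-\tfrac12\epsilon_j\partial_x(w_j^2)+f_j,\qquad f_j=-\epsilon_j^{-1}(\alpha_j\Delta+\beta_j)u_j,
\]
and $\|f_j\|\le o(1)(1+\|w_j\|_V)$. Every term in this equation lies in $H$. The quadratic term is orthogonal to $w_j$ for both weights, because $\int w_j^2\partial_xw_j\,dx=0$ for $y'\neq0$. By \eqref{garding} and Gronwall's inequality, for large $j$,
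\begin{equation}\label{energy}
\sup_{t\le\tau}\|w_j\|^2+\int_0^\tau\|w_j\|_V^2\,dt\le C,\qquad\frac d{dt}\|w_j\|_*^2\le C.
\end{equation}
Here $C$ depends only on $U$ and $d$. The first bound also holds for $l_j$, and hence for $z_j$. This gives the first half of \eqref{goal}, and it shows that $f_j\to0$ in $L^2(0,\tau;H)$.

\emph{Step 2: local convergence.} We have $z_j(0)=0$ and
\begin{equation}\label{zeq}
\partial_tz_j+\Delta^2z_j=f_j-\partial_xq_j,\qquad q_j=Uz_j+\tfrac12\epsilon_jw_j^2.
\end{equation}
The functions $q_j$ are bounded in $L^\infty(0,\tau;L^1(\phi\,dX))$. By the Aubin--Lions lemma, $(z_j)$ is relatively compact in $L^2_{\rm loc}([0,\tau]\times\Rd)$. Any limit lies in $L^2(0,\tau;V)$ and solves $\partial_tz+\cA z=0$ with zero initial value, so it vanishes. Thus $z_j\to0$ locally. For every $R$,
\[
\int|Uz_j|\,\phi\,dX\le\|U\|\,\|z_j1_{|X|\le R}\|+\|U1_{|X|>R}\|\,\|z_j\|.
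\]
Consequently $q_j\to0$ in $L^1(0,\tau;L^1(\phi\,dX))$.

\emph{Step 3: convergence along the whole $x$-axis.} Let $G_\delta=e^{-\delta\Delta^2}$, $0<\delta\le1$. From \eqref{zeq},
\[
G_\delta z_j(t)=\int_0^tG_{t-r+\delta}(f_j-\partial_xq_j)(r)\,dr.
\]
For fixed $\delta$ these kernels form a bounded set of Schwartz functions. Since $\phi(y)\le C\phi(\bar y)(1+|y-\bar y|)^d$, convolution with them and with their derivatives maps both $H$ and $L^1(\phi\,dX)$ boundedly into $L^2(\phi^2dX)$. Hence
\begin{equation}\label{low}
\sup_{t\le\tau}\|G_\delta z_j(t)\|_*\to0\qquad\text{for each }\delta.
\end{equation}
The kernel of $G_\delta$ is a Schwartz function of integral one, dilated to the scale $\delta^{1/4}$. So for each real $a$,
\begin{equation}\label{high}
\|(1-G_\delta)f\|_{L^2(\phi^adX)}\le C_a\delta^{1/4}\|\nabla f\|_{L^2(\phi^adX)}.
\end{equation}
By Step 1, \eqref{low} and \eqref{high}, we get $\int_0^\tau\|z_j\|_*^2\,dt\to0$.

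\emph{Step 4: the final time.} Let $m_j=\|w_j\|_*^2-\|l_j\|_*^2$. By Step 3, $m_j\to0$ in $L^1(0,\tau)$. By \eqref{smooth} and \eqref{energy}, $m_j'\le C$ on $[\frac14,\tau]$. Averaging over short intervals ending at $\tau$ gives $\limsup m_j(\tau)\le0$.

At time $\tau$ we also have
\[
\langle z_j,l_j\rangle_*=\langle G_\delta z_j,l_j\rangle_*+\int z_j\,(1-G_\delta)(\phi^2l_j)\,dX.
\]
The first term tends to zero by \eqref{low}. The second is at most $C\delta^{1/4}\|z_j\|\,\|l_j\|_V$ in absolute value, by \eqref{high} with $a=-1$. So $\langle z_j(\tau),l_j(\tau)\rangle_*\to0$. Since $\|z_j\|_*^2=m_j-2\langle z_j,l_j\rangle_*$, the second half of \eqref{goal} follows.
\end{proof}

\subsection{The main proofs}

\begin{proof}[Proof of Theorem \ref{steady}]
We build a solution of $(E_1)$ from three pieces, defined on $s\le-L$, on $-L\le s\le0$, and on $0\le\xi\le1$. Here $L$ is large.

For the middle piece, put $\zeta(r)=Q(r-L)^{-1}\bw(r-L)$, $0\le r\le L$. Then $(E_1)$ becomes
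\[
\zeta'=A\zeta+N(r-L,\zeta).
\]
The map $N(s,\cdot)$ is quadratic, with coefficients that are continuous on $(-\infty,0]$ and converge to those of $N$ as $s\to-\infty$. Given a vector $z$ in the stable subspace and $\rho\in\R$, with $|z|,|\rho|\le\delta$, consider the equation
\begin{equation}\label{bvp}
\begin{split}
\zeta(r)={}&e^{rA}z+\rho\,e^{-\sigma L}e^{\mu_+(r-L)}e_++\int_0^re^{(r-r')A}\pi N(r'-L,\zeta(r'))\,dr'\\
&-\int_r^Le^{\mu_+(r-r')}\pi_+N(r'-L,\zeta(r'))\,dr'\;e_+.
\end{split}
\end{equation}
We have $|e^{rA}\pi|\le Ce^{-\sigma r}$ for $r\ge0$. So for a small $\delta$, independent of $L$, the right side is a contraction on a ball $\sup_re^{\sigma r}|\zeta(r)|\le C\delta$. Its fixed point solves the differential equation, satisfies $\pi\zeta(0)=z$, and is continuous in $(z,\rho,L)$.

Let $\zeta_z$ be the solution of the autonomous equation on the local stable manifold with $\pi\zeta_z(0)=z$. It satisfies \eqref{bvp} up to an error that tends to zero uniformly as $L\to\infty$. On the same ball, the right side of \eqref{bvp} is also a contraction for the unweighted supremum norm. Therefore $\sup_{[0,L]}|\zeta-\zeta_z|\to0$, uniformly in $(z,\rho)$. The quadratic terms are $O(e^{-2\sigma r'})$, and $\mu_-<-\sigma$. So dominated convergence in \eqref{bvp} gives
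\begin{equation}\label{ends}
\begin{split}
\pi_+\zeta(0)&=\mathfrak h(z)+o(1),\\
e^{\sigma L}\zeta(L)&=\rho e_++\Re\big(c(z)e^{i\omega L}e_c\big)+o(1),
\end{split}
\end{equation}
uniformly as $L\to\infty$. Here $c(z)$ is defined by $\zeta_z(r)=\Re(c(z)e^{(-\sigma+i\omega)r}e_c)+o(e^{-\sigma r})$. It is continuous in $z$, and $c(0)=0$.

By Lemma \ref{equator}, after composing $\cB$ with an invertible linear map of $\R^2$ we may assume that
\[
\ell e_+=(1,0),\qquad\ell e_c=(b_1,b_2),\qquad b_2\ne0.
\]
Put $z(B)=\pi\bw_B(s_1)$. Fix $s_1$ so large that Lemma \ref{hetero}(a) holds, $|z(B_*)|<\delta/2$, and $|b_1c(z(B_*))|<\delta/2$. By Lemma \ref{hetero}(b), $c^\circ:=c(z(B_*))\ne0$.

For the first piece we take $v_{B,\nu}(s+L+s_1)$, with $\nu=e^{-2(L+s_1)}$ and $B$ near $B_*$. In the variable $\zeta$, its state at $s=-L$ is
\[
\zeta^0=Q(-L)^{-1}\bw_{B,\nu}(s_1).
\]
This tends to $\bw_B(s_1)$ as $L\to\infty$, uniformly in $B$. We solve \eqref{bvp} with $z=\pi\zeta^0$ and set
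\[
F_1=\pi_+(\zeta^0-\zeta(0)),\qquad(F_2,F_3)=e^{\sigma L}\cB(Q(0)\zeta(L)).
\]
These are continuous functions of $(B,\rho,L)$. By \eqref{ends}, uniformly as $L\to\infty$,
\begin{align*}
F_1&=\Psi(\bw_B(s_1))+o(1),\\
F_2&=\rho+\Re\big(b_1c(z(B))e^{i\omega L}\big)+o(1),\\
F_3&=\Re\big(b_2c(z(B))e^{i\omega L}\big)+o(1).
\end{align*}
Choose a short interval $[B_-,B_+]$ around $B_*$ on which $|c(z(B))-c^\circ|<|c^\circ|/2$, and at whose ends $\Psi(\bw_B(s_1))$ has opposite signs. Then choose a large $L_0$ with $b_2c^\circ e^{i\omega L_0}>0$. On the box
\[
[B_-,B_+]\times[-\delta,\delta]\times[L_0,L_0+\pi/\omega],
\]
each $F_i$ has opposite signs on the $i$th pair of opposite faces. By the Poincar\'e--Miranda theorem, $F_1,F_2,F_3$ have a common zero.

At this zero the first two pieces join into a solution of $(E_1)$ on $s\le0$. Its continuation $\gamma$ is a smooth odd solution of \eqref{gamma} on $[-1,1]$. Define $U$ by \eqref{ansatz} for $x>0$, and extend it as an odd function of $x$. It is smooth across $x=0$ for $y\ne0$. It is also smooth across the punctured $x$-axis, because Lemma \ref{axis} expresses it there as $x^{-3}$ times a nonzero convergent power series in $|y|^2/x^2$.

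Finally, $v-v'\le1+C\delta$ on the second and third pieces. On the first piece $v-v'<32$, by Lemmas \ref{axis} and \ref{tri} and continuous dependence, provided $[B_-,B_+]$ is short enough and $L_0$ is large enough. By \eqref{ansatz}, this proves the inequality in \eqref{U}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $U$ from Theorem \ref{steady}, and $\kappa$, $\Pi$, $C_1$, $C_2$ from Lemmas \ref{split} and \ref{step}. Since $C_c^\infty$ is dense in $H$ and $\Pi$ has finite rank, there is a linear map $J:\Pi H\to C_c^\infty$ with $\Pi Ja=a$. Fix $\lambda=2^{-m}$ so small that $\delta:=C_2\lambda^{1/2}$ satisfies
\begin{equation}\label{small}
C_1(2+C_1\|J\|)\,\delta\le1.
\end{equation}
Let $\epsilon$ be the number $\epsilon_0$ of Lemma \ref{step} for this $\lambda$. Choose $f\in C_c^\infty$ with $\|f-U\|\le\delta\epsilon/2$, and put
\[
\mathbb B=\{a\in\Pi H:\|a\|\le C_1\delta\epsilon\},\qquad\cK=f+J\mathbb B.
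\]

Replace $u(t,X)$ by $h^3u(h^4t,hX)$. The initial functions become $f+Ja$, $a\in\mathbb B$, and the coefficients become $h^2\alpha$ and $h^4\beta$. Assume that $h^2|\alpha|+h^4|\beta|\le\epsilon^2$. We must show that one of the corresponding solutions $u_a$ has $T_*\le1$. Suppose, on the contrary, that all of them are smooth on $[0,1]$.

For $j\ge0$ define
\[
W_j(a)=\lambda^{-\kappa j}\big(R_{\lambda^j}u_a(1-\lambda^{4j})-U\big),\qquad Y_j=W_{j+1}-\Theta W_j.
\]
These are continuous maps from $\mathbb B$ to $H$, and
\begin{equation}\label{W0}
W_0(a)=Ja+e(a),\qquad\|e(a)\|\le\delta\epsilon.
\end{equation}
Here $e(a)=f-U$, but we shall use only the bound in \eqref{W0} and the continuity of $e$. The function $R_{\lambda^j}u_a(1-\lambda^{4j}+\lambda^{4j}t)$ solves \eqref{KSB} with coefficients $\lambda^{2j}h^2\alpha$ and $\lambda^{4j}h^4\beta$. Because $\kappa<2$, we may apply Lemma \ref{step} to it with $\lambda^{\kappa j}\epsilon$ in place of $\epsilon$. This gives
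\begin{equation}\label{implic}
\|W_j(a)\|\le\epsilon\quad\Longrightarrow\quad\|Y_j(a)\|\le C_2\lambda^{5/2-\kappa}\epsilon\le\delta\epsilon.
\end{equation}

Let $\widetilde Y_j(a)$ be the radial retraction of $Y_j(a)$ onto the ball of radius $\delta\epsilon$ in $H$. By Lemma \ref{split},
\[
a\longmapsto-\Pi e(a)-\sum_{i\ge0}\Theta^{-i-1}\Pi\widetilde Y_i(a)
\]
is a continuous map of the finite dimensional ball $\mathbb B$ into itself. Let $a$ be a fixed point, given by Brouwer's theorem. Then $\Pi W_0=-\sum_{i\geq0}\Theta^{-i-1}\Pi\widetilde Y_i$. So the sequence defined by $\widetilde W_0=W_0$ and $\widetilde W_{j+1}=\Theta\widetilde W_j+\widetilde Y_j$ is
\[
\widetilde W_j=\Theta^j(1-\Pi)W_0+\sum_{i<j}\Theta^{j-1-i}(1-\Pi)\widetilde Y_i-\sum_{i\ge j}\Theta^{j-1-i}\Pi\widetilde Y_i.
\]
By Lemma \ref{split}, \eqref{W0} and \eqref{small},
\[
\|\widetilde W_j\|\le C_1\|W_0\|+C_1\delta\epsilon\le\epsilon\qquad\text{for all }j.
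\]
If $W_j=\widetilde W_j$, then \eqref{implic} gives $Y_j=\widetilde Y_j$, and so $W_{j+1}=\widetilde W_{j+1}$. By induction, $\|W_j(a)\|\le\epsilon$ for all $j$. That is,
\[
\|R_{\lambda^j}u_a(1-\lambda^{4j})-U\|\le\epsilon\lambda^{\kappa j}\longrightarrow0.
\]
But $u_a$ is bounded on $[0,1]\times\Rd$, so $R_{\lambda^j}u_a(1-\lambda^{4j})\to0$ uniformly. This contradicts $U\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torus}]
We regard solutions on a torus as functions on $\Rd$. They are bounded with all their derivatives, and they are periodic in $x$. For a function $u$ with period $\Lambda$ in $x$, put $[u]=u1_{|x|<\Lambda/2}$. We first show that Lemma \ref{step} holds for such solutions, with a larger $C_2$, if $u$ is replaced by $[u]$ and we assume in addition that $\Lambda^{-2}\le\epsilon_0\epsilon$.

Let $0\le\vartheta\le1$ be a cutoff supported in $(-\frac12,\frac12)$ and equal to $1$ on $[-\frac14,\frac14]$. Let $U_\Lambda$ be the $\Lambda$-periodic extension of $\vartheta(x/\Lambda)U$. For large $\Lambda$, homogeneity gives
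\begin{gather*}
\|[U_\Lambda]-U\|+\|[\Delta^2U_\Lambda+U_\Lambda\partial_xU_\Lambda]\|\le C\Lambda^{-5/2},\\
\partial_xU_\Lambda\ge-32p|y'|^{-4}-C.
\end{gather*}
Consider the linearization at $U_\Lambda$ on the cylinder $(\R/\Lambda\mathbb Z)\times\R^{d-1}$, and its semigroup $S_\Lambda$. The proofs of \eqref{garding}, \eqref{smooth} and \eqref{outside} apply to them, with constants independent of $\Lambda$.

Take a sequence as in the proof of Lemma \ref{step}, with $\Lambda_j^{-2}=o(\epsilon_j)$. Put $w_j=(u_j-U_{\Lambda_j})/\epsilon_j$, $l_j=S_{\Lambda_j}(t)w_j(0)$ and $z_j=w_j-l_j$. The residual of $U_{\Lambda_j}$ adds a term of norm $o(1)$ to $f_j$. Steps 1, 3 and 4 are unchanged on the cylinder. In Step 2 the local limits again solve $\partial_tz+\cA z=0$ on $\Rd$, because $\Lambda_j\to\infty$. So \eqref{goal} holds for $[z_j]$.

It remains to compare $[l_j(t)]$ with $S(t)[w_j(0)]$. Their difference tends to zero in $L^2_{\rm loc}([0,\tau]\times\Rd)$, by the compactness and uniqueness argument of Step 2. By the bound on time derivatives in \eqref{smooth}, it also tends to zero in $L^2(\Omega)$ at time $\tau$. Off $\Omega$, each of the two functions satisfies \eqref{outside}. Hence
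\[
\limsup\big\|R_\lambda[w_j(\tau)]-T_\lambda[w_j(0)]\big\|\le C\lambda^{5/2}.
\]
Since $\|[U_{\Lambda_j}]-U\|=o(\epsilon_j)$, the periodic version of the lemma follows.

Now follow the proof of Theorem \ref{main}, using the larger $C_2$ and defining $W_j$ with $[u_a]$. If $\Lambda_0$ is the least period of $\Gamma$ along the $x$-axis, then the period at step $j$ is $\Lambda_0/(h\lambda^j)$. So the additional hypothesis holds at every step when $h$ is small.

To check \eqref{W0}, note that the projection of $\Gamma$ to the $y$-variables is a lattice of rank $d-1$. The other periodic copies of $f+Ja$ that meet the slab $|x|<\Lambda_0/(2h)$ lie over nonzero points of this lattice, dilated by $1/h$, with at most two over each point. Since $\phi(y)\le|y|^{-d}$, their total squared norm in $H$ is $O(h^d)$, uniformly for $a\in\mathbb B$. So \eqref{W0} holds for small $h$, and the rest of the proof is the same.
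\end{proof}

\end{document}
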